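\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Rank, border rank and reduced curves]{Tensors of high order: rank, border rank and reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rank of a tensor of order $d$ and border rank $r$ is not bounded by any constant multiple of $dr$, and that the same is true of the Waring rank of a form. The examples are the Kronecker powers of the $W$ tensor, whose rank, for $d$ large, is at least a constant times $dr\sqrt{\log r}$.
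\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional complex vector space and let $F$ be a $d$-linear form on $A$, that is, a {\it tensor of order $d$}. There are a finite set $\X$ and linear forms $\ell_{x,i}$ such that
\begin{equation}\label{dec}
F(a_1,\ldots,a_d)=\sum_{x\in\X}\ell_{x,1}(a_1)\cdots\ell_{x,d}(a_d).
\end{equation}
The least possible $|\X|$ is the {\it rank} $\R(F)$. The {\it border rank} of $F$ is the least $r$ for which $F$ is a limit of tensors of rank at most $r$. If $F$ is symmetric, so that it corresponds to a form of degree $d$, we may also require that $\ell_{x,1}=\cdots=\ell_{x,d}$. This defines the {\it Waring rank} $\rk(F)\geq\R(F)$ and the {\it border Waring rank}.

The tensor $W_d$, which corresponds to the monomial $x^{d-1}y$, has border rank $2$ and rank $d$. Thus a bound for the rank in terms of the border rank $r$ has to grow at least linearly in $d$, and of course at least linearly in $r$. The problem we settle is whether this is all that can happen:
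\[
\text{\it is there a constant $c$ such that the rank is always at most $c\,d\,r$?}
\]

For forms, Ballico and Bernardi \cite{BB} asked whether $\rk(F)\leq d(r-1)$, and proved a bound of this kind for the forms which come from curvilinear schemes. Their question appears as a conjecture in the work on {\it debordering}, see \cite{DGIJL,DL}. The general bounds $4^rd$ and $r^{10\sqrt r}d$ were obtained in \cite{DGIJL} and \cite{Sh}.

In the other direction, the standard examples are the Kronecker powers $W_d^{\boxtimes k}$, which have order $d$ and border rank $2^k$. It was shown in \cite{CCDJW} that their rank is at least $(d-1)2^k-d+2$. Zuiddam \cite{Zu} improved this to $d2^k-o(2^k)$ for $k\to\infty$, so that the ratio of rank to border rank can be as large as $d-o(1)$. Another family for which the ratio tends to $d$ is reported in \cite{GMLD}. As far as we know, these are the largest ratios in the literature.

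We show that the answer to the problem is negative. Our Theorem \ref{main} gives, for $k\geq5$,
\[
\frac{\sqrt{k-2}-2}{16}\ \leq\ \liminf_{d\to\infty}\frac{\R(W_d^{\boxtimes k})}{d\,2^k}\ \leq\ \limsup_{d\to\infty}\frac{\R(W_d^{\boxtimes k})}{d\,2^k}\ \leq\ \frac{k+1}{4}.
\]
The lower bound holds for arbitrary decompositions, with no symmetry assumed. It is a case of Theorem \ref{rankthm}, which bounds the rank of the $d$-fold multiplication in a Gorenstein local algebra in terms of the least degree of a reduced curve through a finite scheme. (For the place of these tensors among those of minimal border rank see \cite{FOS}.)

The method comes from Carlini, Catalisano, Chiantini, Geramita and Woo \cite[Theorem 3.3]{CCCGW}; see also \cite{CCG,DT}. They bound the number of points in a reduced apolar scheme by first passing to a colon ideal, which discards the points on a given subvariety, and then cutting with a form $t$ which has become a non-zero divisor. Their bound is at most the length of the apolar algebra, hence at most $(d+1)r$, so it cannot give our result directly. We apply their argument to other objects. Applied to spaces of functions on $\X$, it allows us to extract a reduced curve from a decomposition which is not symmetric (Lemma \ref{cut}). Applied to that curve, it shows that the curve has a large singularity (Lemma \ref{local} and Theorem \ref{curvethm}). An argument modelled on Castelnuovo's bound for the genus then forces the degree to be large.

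Section \ref{basic} collects the notation and the known results that we need. In Section \ref{curves} we bound the degree of the curves. In Section \ref{growth} we bring a short decomposition into a regular shape, and in Section \ref{lower} we obtain a curve from it. Section \ref{examples} contains the application to $W_d^{\boxtimes k}$.

\section{Basic facts}\label{basic}

We work over $\C$. A {\it local algebra} is a commutative local $\C$-algebra of finite dimension, and $\m$ denotes its maximal ideal. A local algebra $A$ is Gorenstein if it has a linear form $\lambda$ for which the pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate. We then set
\[
F_{A,d}(a_1,\ldots,a_d)=\lambda(a_1\cdots a_d).
\]
Our main example is
\[
A_k=\C[x_1,\ldots,x_k]/(x_1^2,\ldots,x_k^2),
\]
where $\lambda$ is the coefficient of $x_1\cdots x_k$. We have $F_{A_1,d}=W_d$ and $F_{A_k,d}=W_d^{\boxtimes k}$.

Let $B\neq\C$ be a local algebra, let $V$ be a finite dimensional vector space, and let $\pi:V\to B$ be a surjective linear map. It extends to a homomorphism $\pi:T=\Sym V\to B$. The kernels of the maps $T_i\to B$ form the saturated ideal $I_Z$ of a non-reduced scheme $Z\simeq\Spec B$ in $\Proj T$, supported at a single point $p$.

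\begin{defn}
We denote by $\gamma(B)$ the least degree of a reduced projective curve which contains $Z$, for some choice of $V$ and $\pi$.
\end{defn}

Curves have pure dimension one and may be reducible. A union of sufficiently many general lines through $p$ contains $Z$, so $\gamma(B)$ is finite. If $B'\neq \C$ is a nonzero quotient of $B$, then $\gamma(B)\geq\gamma(B')$.

For a subscheme $Y\subset\Proj T$ we write $HF(Y,i)=\dim(T/I_Y)_i$ and $\Delta(Y,i)=HF(Y,i)-HF(Y,i-1)$. In the next statement, (i) is a standard fact about regularity, (ii) is a case of Macaulay's growth theorem, and (iii) is due to Bigatti, Geramita and Migliore \cite[Theorem 3.6]{BGM}.

\begin{thm}\label{bgm}
Let $\Y$ be a finite set of reduced points and let $m\geq1$.

(i) If $\Delta(\Y,m)=0$, then $I_\Y$ is generated in degrees at most $m$.

(ii) If $\Delta(\Y,m)\leq m$, then $\Delta(\Y,m+1)\leq\Delta(\Y,m)$.

(iii) If $\Delta(\Y,m)=\Delta(\Y,m+1)=s$ with $1\leq s\leq m$, then the forms of degree at most $m$ in $I_\Y$ generate the saturated ideal of a reduced scheme, which is the union of a curve of degree $s$ and a finite, possibly empty, set of points.
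\end{thm}

\begin{lem}\label{flat}
Let $Z$ be as above and let $\Y$ be a finite set of reduced points with $(I_\Y)_n\subset I_Z$. If $\Delta(\Y,i)\leq c$ for some integers $1\leq c\leq i\leq n-c$, then there is a reduced curve $C\supset Z$ such that $\deg C\leq c$ and $(I_\Y)_i\subset I_C$.
\end{lem}

\begin{proof}
Since $I_Z$ is saturated, it contains $(I_\Y)_m$ for all $m\leq n$. As $Z$ is not contained in $\Y$, part (i) of Theorem \ref{bgm} gives $\Delta(\Y,m)>0$ for $m\leq n$. By part (ii), the $c+1$ numbers $\Delta(\Y,i),\ldots,\Delta(\Y,i+c)$ do not increase, and they lie between $1$ and $c$. Hence two consecutive ones are equal. The reduced scheme given by part (iii) contains $Z$. Since $Z$ is non-reduced and supported at one point, it lies on the curve.
\end{proof}

If $\X$ is a finite set, $\C^\X$ is the algebra of functions on $\X$. For subspaces $U,U'\subset\C^\X$, we denote by $UU'$ the span of the products $uu'$. The {\it stabilizer} of $U$ is the subalgebra $\mathrm{St}(U)=\{g\in \C^\X \mid gU\subset U\}$. The following analogue of Kneser's theorem is proved in \cite{MZ}.

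\begin{thm}\label{kneser}
If $U,U'\subset\C^\X$ are nonzero subspaces, then
\[
\dim UU'\geq\dim U+\dim U'-\dim\mathrm{St}(UU').
\]
\end{thm}

Finally, let $C$ be a reduced projective curve with normalization $\widetilde C$, and put $\delta(C,x)=\dim\widetilde\OO_{C,x}/\OO_{C,x}$. The dualizing sheaf $\omega_C$ consists of the rational differentials $\eta$ on $\widetilde C$ such that, for every point $x$ and every $g\in\OO_{C,x}$, the residues of $g\eta$ at the points over $x$ add up to zero; see \cite[Section 5.2]{Co}. The space $H^1(\OO_C(i))$ is dual to $H^0(\omega_C(-i))$. If $C'$ is a union of components of $C$, extension by zero embeds $\omega_{C'}$ in $\omega_C$.

\section{Lower bound for the degree of a curve}\label{curves}

We begin with a local estimate. It follows the pattern of \cite[Theorem 3.3]{CCCGW} for forms $t$ of degree two. The use of a general element of the apolar ideal goes back to Ranestad and Schreyer \cite{RS}.

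\begin{lem}\label{local}
Let $p$ be a point of a reduced curve $C$ and let $\mathfrak b\subset A_k$ be an ideal. If there is a surjection $\phi:\OO_{C,p}\to A_k/\mathfrak b$, then
\[
\delta(C,p)\geq(k-1)2^{k-2}-\frac k2\dim\mathfrak b .
\]
\end{lem}

\begin{proof}
We may assume that $\mathfrak b\neq A_k$. Write $\OO=\OO_{C,p}$, and choose $\xi_i\in\OO$ which maps to the class of $x_i$. The ideal $\ker\phi$ has finite colength. A general element $t$ of $\ker\phi$ is therefore a non-zero divisor, and it has the least valuation in $\ker\phi$ on each branch of $C$ at $p$. Let $\mathfrak a$ be the ideal generated by $\ker\phi$ and by all the products $\xi_i\xi_l$. Since $\xi_i^2\in\ker\phi$, the valuation $v$ of any branch satisfies
\[
v(\xi_i\xi_l)\geq\min\{v(\xi_i^2),v(\xi_l^2)\}\geq v(t).
\]
Thus $t\in\mathfrak a\subset t\widetilde\OO$, and we have a chain
\[
\OO\subset t^{-1}\mathfrak a\subset t^{-2}\mathfrak a^2\subset\cdots\subset\widetilde\OO .
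\]
Its $j$-th quotient is isomorphic to $\mathfrak a^j/t\mathfrak a^{j-1}$. As $\phi(t)=0$, this quotient maps onto $(\m^{2j}+\mathfrak b)/\mathfrak b$, where $\m\subset A_k$. Hence
\[
\delta(C,p)\geq\sum_{j=1}^{\lfloor k/2\rfloor}(\dim\m^{2j}-\dim\mathfrak b).
\]
To conclude, note that $\sum_{j\geq1}\dim\m^{2j}=\sum_i\binom ki\lfloor i/2\rfloor=(k-1)2^{k-2}$.
\end{proof}

The next lemma is an elementary estimate of Cayley--Bacharach type.

\begin{lem}\label{peel}
Let $\Gamma$ be a finite set of points and let $j\geq0$. Suppose that no form of degree $2j+1$ vanishes at all the points of $\Gamma$ but exactly one. Then $|\Gamma|\geq(j+1)HF(\Gamma,1)$.
\end{lem}

\begin{proof}
For $i=1,\ldots,j$ in turn, let $E_i$ be a maximal linearly independent subset of $\Gamma\setminus(E_1\cup\cdots\cup E_{i-1})$. Let $\Gamma'$ be what remains. If $\Gamma'$ spans the same space as $\Gamma$, then $\Gamma'$ and each $E_i$ have at least $HF(\Gamma,1)$ points, and we are done.

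Otherwise there are a point $x\in\Gamma$ and a linear form which vanishes on $\Gamma'$ but not at $x$. For each $i$ there is a quadric which vanishes on $E_i\setminus\{x\}$ but not at $x$. This is clear if $x$ is not in the span of $E_i\setminus\{x\}$. If it is, choose $y\in E_i$ which occurs with a nonzero coefficient in the expression of $x$. Then $x$ is neither equal to $y$ nor in the span of $E_i\setminus\{y\}$, and a product of two linear forms will do. The product of the linear form and the $j$ quadrics contradicts the hypothesis.
\end{proof}

\begin{thm}\label{curvethm}
For every $k\geq1$ we have $\gamma(A_k)\geq(\sqrt k-2)\,2^{k-2}$.
\end{thm}

\begin{proof}
We may assume that $k\geq5$. Let $C\subset\Proj T$ be a reduced curve containing $Z$, where $Z$ is defined by $\pi:T\to A_k$. We may assume that every component of $C$ passes through $p$.

Let $s=2j+1$ be the least odd integer with $s\geq\sqrt k$. Let $C''$ be the union of the components on which some section of $\omega_C(-2j)$ is not identically zero, and let $C'$ be the union of the other components. Either may be empty. Put $w=HF(C'',1)$.

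\smallskip
{\em Claim 1: $\deg C''\geq(j+1)(w-1)$.}

Assume that $C''$ is not empty. A general $\eta\in H^0(\omega_C(-2j))$ is nonzero on each component of $C''$. A general linear form $\ell$ cuts $C''$ in a set $\Gamma$ of $\deg C''$ smooth points of $C$, at which $\eta$ does not vanish. For $G\in T_{2j+1}$, the rational section $G\eta/\ell$ of $\omega_C$ is regular outside $\Gamma$. It has a simple pole exactly at those points of $\Gamma$ where $G\neq0$. By the residue theorem there cannot be exactly one such point, so Lemma \ref{peel} applies to $\Gamma$.

If a linear form $\ell'$ vanishes on $\Gamma$, then $\ell'/\ell$ is a regular function on the connected reduced curve $C''$, and so it is constant. Hence $HF(\Gamma,1)=w-1$, and Claim 1 follows.

\smallskip
{\em Claim 2: $s\deg C'\geq(k-1)2^{k-2}-kw/2$.}

If $C'$ is empty, then $w\geq HF(Z,1)=2^k$ and there is nothing to prove. Otherwise, let $K=(I_{C''})_1$. We have
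\[
I_{C'}\subset I_C:(K)\subset I_Z:(K),
\]
so $\pi(I_{C'})$ lies in the ideal $\mathfrak b=(0:\pi(K))$ of $A_k$. Thus $\OO_{C',p}$ surjects onto $A_k/\mathfrak b$. The subspace $\pi(K)$ has codimension at most $w$, and $\mathfrak b$ is orthogonal to it under the pairing given by $\lambda$. Hence $\dim\mathfrak b\leq w$, and Lemma \ref{local} gives
\[
\delta(C',p)\geq(k-1)2^{k-2}-kw/2 .
\]
A section of $\omega_{C'}(-2j)$, extended by zero, is a section of $\omega_C(-2j)$, so it vanishes by the definition of $C'$. Therefore $H^1(\OO_{C'}(2j))=0$. Since $\widetilde{C'}$ has at most $\deg C'$ components,
\[
0\leq\chi(\OO_{C'}(2j))\leq2j\deg C'+\chi(\OO_{\widetilde{C'}})-\delta(C',p)\leq s\deg C'-\delta(C',p).
\]
This proves Claim 2.

\smallskip
We now add the two estimates. The coefficient of $w$ is $(s+1)/2-k/(2s)\geq0$, and $s<\sqrt k+2$. Hence
\[
\deg C\geq\frac{(k-1)2^{k-2}}{s}-\frac{s+1}2\geq(\sqrt k-2)2^{k-2}+\frac{3\cdot2^{k-2}}{\sqrt k+2}-\frac{\sqrt k+3}2 .
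\]
For $k\geq5$ we have $3\cdot2^{k-1}\geq(\sqrt k+2)(\sqrt k+3)$, and the theorem follows.
\end{proof}

\section{Decompositions with linear growth}\label{growth}

In this section and the next, $A$ is a Gorenstein local algebra of dimension $r$ with $\m^3\neq0$. The following notion replaces the containment of the ideal of $\X$ in the apolar ideal.

\begin{defn}
Let $B$ be a local algebra. A {\it $B$-system of length $n$} consists of a finite set $\X$, of subspaces $V_1,\ldots,V_n\subset\C^\X$ of dimension at most $r$ which contain the constant $1$, and of a linear map $\pi:V_1\cdots V_n\to B$ such that
\[
\pi(1)=1,\qquad\pi(V_i)=B,\qquad\pi(v_1\cdots v_n)=\pi(v_1)\cdots\pi(v_n)\quad\text{for }v_i\in V_i .
\]
For a set of indices $S$ we write $M_S=\prod_{i\in S}V_i$, with $M_\emptyset=\C$. The system has {\it profile} $f$ if $\dim M_S=f(|S|)$ for all $S$.
\end{defn}

We often write $i$ for $\{i\}$. The spaces $M_S$ increase with $S$, and $\pi(uu')=\pi(u)\pi(u')$ whenever $u\in M_S$, $u'\in M_{S'}$ and $S\cap S'=\emptyset$. We put $\m_i=V_i\cap\pi^{-1}(\m)$.

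\begin{lem}\label{system}
There is an $A$-system of length $d-1$ with $|\X|=\R(F_{A,d})$.
\end{lem}

\begin{proof}
Take a shortest decomposition (\ref{dec}), and let $\phi_i(a)$ be the function $x\mapsto\ell_{x,i}(a)$. Choose units $\sigma_i\in A$ such that $\phi_i(\sigma_i)$ has no zeros, and put $V_i=\phi_i(A)/\phi_i(\sigma_i)$ for $i<d$. Define $\pi(u)$ by the condition that, for all $a\in A$,
\[
\lambda(\pi(u)\sigma_1\cdots\sigma_{d-1}a)=\sum_{x\in\X}\big(u\,\phi_1(\sigma_1)\cdots\phi_{d-1}(\sigma_{d-1})\phi_d(a)\big)(x).
\]
Then $\pi$ sends $\prod_i\phi_i(a_i)/\phi_i(\sigma_i)$ to $\prod_ia_i/\sigma_i$.
\end{proof}

\begin{lem}\label{small}
In an $A$-system, let $u\in M_S$. If the support of $u$ has fewer points than there are indices outside $S$, then $\pi(u)\m=0$.
\end{lem}

\begin{proof}
We use induction on the size of the support. Choose $i\notin S$. If $u\m_i=0$, then $\pi(u)\m=0$. Otherwise there are $v\in\m_i$ and a point $x$ with $u(x)v(x)\neq0$. The function $u\cdot(v-v(x))\in M_{S\cup i}$ has smaller support, and its image under $\pi$ is $\pi(u)$ times a unit.
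\end{proof}

Given $\sigma_i\in V_i$ without zeros and with $\pi(\sigma_i)$ a unit, we may {\it rescale} a system. This means replacing $V_i$ by $V_i/\sigma_i$, and $\pi$ by the map $u\mapsto\pi(u\prod\sigma_i)/\prod\pi(\sigma_i)$. The dimensions of the spaces $M_S$ do not change. The next lemma plays the role of Green's hyperplane restriction theorem \cite{Gr}.

\begin{lem}\label{general}
After a suitable rescaling, the following holds for all $J\subset S$: the number of $i\in S\setminus J$ such that $M_{S\setminus i}+M_{S\setminus J}\neq M_S$ is at most $\dim M_S/M_{S\setminus J}$.
\end{lem}

\begin{proof}
Fix bases of the spaces $V_i$, and a finitely generated field $k_0\subset\C$ over which these bases and $\pi$ are defined. Rescale by elements $\sigma_i$ whose coordinates are algebraically independent over $k_0$.

We regard a linear form on $M_S$ as a multilinear form on the original spaces $V_i$, $i\in S$. The annihilator $K$ of the rescaled $M_{S\setminus J}$ consists of those forms which become zero when we substitute $\sigma_l$ for all $l\in J$. For each index $i$ as in the statement, there is a nonzero $\varphi_i\in K$ which becomes zero when we substitute $\sigma_i$. We can choose $\varphi_i$ defined over the field generated over $k_0$ by the coordinates of the $\sigma_l$ with $l\in J\cup i$.

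Now substitute $\sigma_l$ for all $l\in S\setminus(J\cup i)$. By algebraic independence this does not kill $\varphi_i$, but it kills $\varphi_{i'}$ for every $i'\neq i$. Hence the $\varphi_i$ are linearly independent elements of $K$.
\end{proof}

\begin{prop}\label{profile}
Let $\gamma$ be an integer with $\liminf_d\R(F_{A,d})/d<\gamma$, and let $B=A/(0:\m)$. Then there are a function $f$ and integers $m_1\geq 1$ and $0\leq h<\gamma$ such that
\[
f(m)-f(m-1)=h\quad\text{for all }m\geq m_1,
\]
and such that there exist $B$-systems of every length with profile $f$.
\end{prop}

\begin{proof}
Choose $\alpha>0$ and $0<\epsilon<1/2$ such that $\R(F_{A,d})\leq\alpha d$ for infinitely many $d$ and $\beta=\alpha/(1-2\epsilon)<\gamma$. Put $s=\alpha/\epsilon$, and fix an integer $m_0$ with
\[
s+\beta m_0<\gamma(m_0-r\gamma).
\]

Step 1: {\it we discard the small parts of a decomposition.}

Take the system of Lemma \ref{system} for a large $d$ with $|\X|\leq\alpha d$. Let $S$ consist of all but $\lceil\epsilon d\rceil$ of its indices. The algebra $\mathrm{St}(M_S)$ consists of the functions which are constant on the parts of some partition of $\X$. The space $M_S$ is the direct sum of its restrictions to the parts, and the stabilizer of each restriction is $\C$.

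Let $\X^*$ be the union of the parts with at least $\epsilon d$ points. There are at most $s$ such parts. If $u\in M_S$ vanishes on $\X^*$, then Lemma \ref{small}, applied to each summand of $u$, gives $\pi(u)\in(0:\m)$. So restriction to $\X^*$ gives a $B$-system indexed by $S$, and we work with this system from now on.

Let $S_1,\ldots,S_c\subset S$ be disjoint. A function which stabilizes a product of some of the $M_{S_i}$ also stabilizes $M_S$. Hence, on each part $\X_a$, repeated use of Theorem \ref{kneser} gives $\sum_i(\dim M_{S_i}|_{\X_a}-1)\leq|\X_a|$. Adding over the parts, we obtain
\begin{equation}\label{sum}
\sum_{i=1}^c(\dim M_{S_i}-s)\leq\alpha d .
\end{equation}

Step 2: {\it we construct $f$.}

Let $n$ be a multiple of $m_0$. A product of $m$ of the spaces $V_i$ has dimension at most $r^m$. By Ramsey's theorem, every set of indices which is large enough in terms of $n$ and $r$ contains an $n$-subset whose subsystem has a profile. For $d$ large, we can thus find disjoint $n$-subsets of this kind which cover at least $(1-2\epsilon)d$ indices. Cut them into blocks of size $m_0$. By (\ref{sum}), some block $S_i$ has $\dim M_{S_i}\leq s+\beta m_0$.

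So there is a $B$-system of length $n$ with a profile $f_n$ such that $f_n(m_0)\leq s+\beta m_0$. Since $f_n(m)\leq r^m$, a diagonal argument gives one function $f$, with $f(m_0)\leq s+\beta m_0$, which is the profile of $B$-systems of every length.

Step 3: {\it the differences $h(m)=f(m)-f(m-1)$ are eventually constant.}

By the choice of $m_0$, there is $m>r\gamma$ with $h(m)<\gamma$. It is enough to prove that $h(m+1)\leq h(m)$ for any such $m$.

Take a system with profile $f$, rescaled as in Lemma \ref{general}. Take a set $S$ of $m+1$ indices and an index $j\in S$. For $i\in S\setminus j$, the space $M_S/M_{S\setminus j}$ is a quotient of $V_i\otimes(M_{S\setminus i}/M_{S\setminus\{i,j\}})$. Hence $h(m+1)\leq rh(m)<m$. By Lemma \ref{general}, some $i\in S\setminus j$ then satisfies $M_S=M_{S\setminus i}+M_{S\setminus j}$. For this $i$ the map $M_{S\setminus i}/M_{S\setminus\{i,j\}}\to M_S/M_{S\setminus j}$ is onto, and so $h(m+1)\leq h(m)$.
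\end{proof}

\begin{lem}\label{split}
Let $B,f,h,m_1$ be as in Proposition \ref{profile}, and put $m=m_1+(h+2)^2$. There are $B$-systems with profile $f$ and disjoint sets of indices $S_0$, $J$, $L$, where $|S_0|=m-h-2$, $|J|=h+1$ and $|L|$ is as large as we wish, with the following properties.

(i) $V_iM_{S_0\cup j}\subset M_{S_0\cup i}+M_{S_0\cup j}$ for all $i\in L$ and $j\in J$.

(ii) Put $Q_j=M_{S_0\cup j}/M_{S_0}$. For every $L'\subset L$ the natural map
\[
\bigoplus_{j\in J}Q_j\longrightarrow M_{S_0\cup J\cup L'}/M_{S_0\cup L'}
\]
is an isomorphism.
\end{lem}

\begin{proof}
Take a system of length $n$ with profile $f$, rescaled as in Lemma \ref{general}. Let $S$ be any set of $m$ indices. For $J'\subset S$ with $|J'|\leq h+2$, let $K_{J'}\subset M_S^*$ be the annihilator of $M_{S\setminus J'}$. It has dimension $h|J'|$.

If $|J'|\leq h+1$, then $|S\setminus J'|>h|J'|$. So Lemma \ref{general} gives $i\in S\setminus J'$ with $K_i\cap K_{J'}=0$, and then $K_{J'\cup i}=K_{J'}\oplus K_i$. Adding one index at a time, we find $J^*\subset S$ with $h+2$ elements such that $K_{J^*}=\bigoplus_{i\in J^*}K_i$.

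Put $S_0=S\setminus J^*$. The space $K_{J^*}$ is dual to $M_S/M_{S_0}$, and $K_i$ annihilates $M_{S_0\cup i'}$ for $i'\in J^*\setminus i$. It follows that the spaces $M_{S_0\cup i}/M_{S_0}$, for $i\in J^*$, are independent. Comparing dimensions, we get
\begin{equation}\label{mod}
M_{S_0\cup J'}=\sum_{i\in J'}M_{S_0\cup i}\quad\text{for every nonempty }J'\subset J^* .
\end{equation}

Write $J^*=J\cup i$ with $|J|=h+1$. There are $\binom nm$ sets $S$, and at most $2^m\binom n{m-1}$ possible pairs $(S_0,J)$. Hence some pair occurs with at least $(n-m+1)/(m2^m)$ different indices $i$. Let $L$ be the set of these indices.

Now (i) follows from (\ref{mod}) with $J'=\{i,j\}$. The map in (ii) is onto for $L'=\emptyset$ by (\ref{mod}), and then it is onto for every $L'$ by (i) and induction. Both sides have dimension $h|J|$.
\end{proof}

\section{Lower bound for tensor rank}\label{lower}

The following lemma is the argument of \cite[Theorem 3.3]{CCCGW}, for a linear form $t$, written for spaces of functions. Here $U_0$ corresponds to the colon ideal and $\tau U$ to the hyperplane section.

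\begin{lem}\label{cut}
Let $U\subset U'\subset\C^\X$ be subspaces and let $\tau\in\C^\X$ satisfy $\tau U\subset U'$. Let $\psi:U'\to Q$ be a surjective linear map and let $\theta\in\End Q$ satisfy $\psi(\tau u)=\theta\psi(u)$ for all $u\in U$. Put $U_0=\{u\in U\mid\tau u=0\}$ and $N=\psi(U_0)$. Then $N\subset\ker\theta$ and
\[
\dim Q/(N+\theta Q)\leq\dim U'/U .
\]
\end{lem}

\begin{proof}
The first assertion is clear. The functions in $U_0$ are supported on the zeros of $\tau$, and those in $\tau U$ vanish there. Hence the sum $U_0+\tau U$ is direct, and it has dimension $\dim U$. Its image under $\psi$ lies in $N+\theta Q$.
\end{proof}

We can now pass from a decomposition to a curve.

\begin{thm}\label{rankthm}
Let $A$ be a Gorenstein local algebra with $\m^3\neq0$. Then
\[
\liminf_{d\to\infty}\frac{\R(F_{A,d})}d\geq\gamma\big(A/(0:\m^2)\big).
\]
\end{thm}

\begin{proof}
Put $B=A/(0:\m)$ and $\overline B=B/(0:_B\m)=A/(0:\m^2)$. Note that $\overline B\neq\C$. Suppose that the inequality fails. Then Proposition \ref{profile} gives $f$, $m_1$ and $h<\gamma(\overline B)$. Let $m$ be as in Lemma \ref{split} and put $e=h^2(h+1)^2+r$.

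Let $n$ be an integer which is large in terms of $f,h,m$ and $e$. Take a $B$-system as in Lemma \ref{split} with $|L|>nhe$. We write $\overline\pi$ for the composition of $\pi$ with $B\to\overline B$. We will construct a reduced curve of degree at most $h$ containing $\Spec\overline B$, which is a contradiction.

\smallskip
Step 1: {\it the indices in $L$ act on $Q=\bigoplus_{j\in J}Q_j$.}

By Lemma \ref{split}(ii) there is a map $\psi:M_{S_0\cup J\cup L}\to Q$ with kernel $M_{S_0\cup L}$, whose restriction to $M_{S_0\cup J}$ is onto and has kernel $M_{S_0}$. For $g\in M_L$ we may thus define $\rho(g)\in\End Q$ by $\rho(g)\psi(u)=\psi(gu)$, for $u\in M_{S_0\cup J}$.

Let $L',L''\subset L$ be disjoint. Since $M_{S_0\cup J\cup L'}=M_{S_0\cup J}+M_{S_0\cup L'}$, we have
\begin{equation}\label{act}
\psi(gu)=\rho(g)\psi(u)\quad\text{for }g\in M_{L''},\ u\in M_{S_0\cup J\cup L'}.
\end{equation}
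In particular $\rho(gg')=\rho(g)\rho(g')$ for $g\in M_{L''}$ and $g'\in M_{L'}$. By Lemma \ref{split}(i), each $\rho(g)$ preserves every $Q_j$.

\smallskip
Step 2: {\it we choose a function $\tau$ which has many copies.}

The linear map $\Phi=(\rho,\pi)$ takes $M_L$ to a space of dimension at most $e$. Choose $L^1\subset L$, with at most $e$ elements, such that $\sum_{i\in L^1}\Phi(V_i)=\sum_{i\in L}\Phi(V_i)$. Choose $L^2\subset L\setminus L^1$ in the same way for $L\setminus L^1$, and continue up to $L^{nh}$. There is an index $l\in L$ outside all these sets.

Let $\tau$ be a general element of $\m_l$ and put $\theta=\rho(\tau)$. For every $a\leq nh$ there is $\tau_a\in M_{L^a}$ with
\[
\rho(\tau_a)=\theta,\qquad\pi(\tau_a)=\pi(\tau)\in\m .
\]
Let $\X'\subset\X$ be the set where $\tau\neq0$. Since $\tau$ is general, all of $\m_l$ vanishes outside $\X'$. Hence
\begin{equation}\label{colon}
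\text{if $l\notin S$ and $u\in M_S$ vanishes on $\X'$, then $\overline\pi(u)=0$.}
\end{equation}
Indeed $u\m_l=0$, and so $\pi(u)\m=0$ in $B$.

\smallskip
Step 3: {\it we choose an index $j\in J$.}

Apply Lemma \ref{cut} with $U=M_{S_0\cup J}$ and $U'=M_{S_0\cup J\cup l}$. We get $\dim Q/(N+\theta Q)\leq h$. Let $N_j$ be the projection of $N$ to $Q_j$. The space $Q/(N+\theta Q)$ maps onto $\bigoplus_jQ_j/(N_j+\theta Q_j)$, and $|J|=h+1$. Hence there is $j\in J$ with $N_j+\theta Q_j=Q_j$. We fix this $j$ and denote by $\psi_j$ the corresponding component of $\psi$.

We have $\theta N_j=0$, and the map induced by $\theta$ on $Q_j/N_j$ is onto. So its eigenvalues $z_1,\ldots,z_b$, listed with multiplicity, are nonzero, and $b\leq h$. Form the product $(\tau_{a_1}-z_1)\cdots(\tau_{a_b}-z_b)$ for distinct $a_1,\ldots,a_b$, and do this $n$ times, using different $a$'s each time. We obtain disjoint sets $L_1,\ldots,L_n\subset L\setminus l$, each with at most $he$ elements, and functions $g_c\in M_{L_c}$. By the Cayley--Hamilton theorem and the choice of the $\tau_a$,
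\begin{equation}\label{den}
\rho(g_c)Q_j\subset N_j\quad\text{and}\quad\pi(g_c)\text{ is a unit.}
\end{equation}

\smallskip
Step 4: {\it the single factor $V_j$ can be used $n$ times.}

Put $T=\Sym V_j$ and $\Sigma_c=S_0\cup(J\setminus j)\cup L_1\cup\cdots\cup L_c$. A form $G\in T$ defines a function on $\X$. The surjection $\overline\pi:V_j\to\overline B$ extends to $T$, and it defines a scheme $Z\simeq\Spec\overline B$ in $\Proj T$.

We claim that for $c\leq n$ and $G\in T_c$ there is $w\in M_{\Sigma_c}$ such that
\begin{equation}\label{power}
w=g_1\cdots g_cG\ \text{ on }\X',\qquad\overline\pi(w)=\overline\pi(g_1)\cdots\overline\pi(g_c)\,\overline\pi(G).
\end{equation}
This is trivial for $c=0$. For the inductive step we may assume that $G=vG'$ with $v\in V_j$ and $G'\in T_{c-1}$. Let $w'\in M_{\Sigma_{c-1}}$ correspond to $G'$. By (\ref{act}) and (\ref{den}) we have $\psi_j(g_cvw')\in N_j$. So there is $u_0\in U_0$ such that $w=g_cvw'-u_0$ satisfies $\psi_j(w)=0$. By Lemma \ref{split}(ii), this implies that $w\in M_{\Sigma_c}$.

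The function $u_0$ vanishes on $\X'$, so $\overline\pi(u_0)=0$ by (\ref{colon}). The factors $g_c$, $v$ and $w'$ involve disjoint sets of indices, so $\pi$ is multiplicative on them. This proves (\ref{power}).

Let $\X''\subset\X'$ be the set where $g_1\cdots g_n\neq0$, and let $\Y\subset\Proj T$ be the finite set of reduced points given by evaluation at the elements of $\X''$. If $G\in T_n$ vanishes on $\Y$, then the corresponding $w$ vanishes on $\X'$. By (\ref{colon}), (\ref{den}) and (\ref{power}) we get $\overline\pi(G)=0$. Thus
\[
(I_\Y)_n\subset I_Z .
\]
From (\ref{power}) we also get $HF(\Y,n)\leq\dim M_{\Sigma_n}\leq f(m)+nh^2e$. As $n$ is large, some $i$ with $n/3\leq i\leq2n/3$ has $\Delta(\Y,i)\leq4h^2e+1$. Lemma \ref{flat} now gives a reduced curve $C\supset Z$ with $(I_\Y)_i\subset I_C$.

\smallskip
Step 5: {\it $\deg C\leq h$.}

Let $M$ be the restriction of $M_{\Sigma_h}$ to $\X''$. Then
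\[
\dim M\leq f(m+h^2e),\qquad\dim MV_j\leq\dim M+h,\qquad g_1\cdots g_hT_h\subset M .
\]
Choose $\sigma\in V_j$ general, so that it has no zeros on $\X''$ and cuts $C$ in a set $\Gamma$ of $\deg C$ distinct points. Choose $\sigma'\in V_j$ with no zeros on $\Gamma$, and let $P$ be the span of $\sigma$ and $\sigma'$.

We have $\dim MP/\sigma M\leq h$, and multiplication by $\sigma'$ maps $MP^c/\sigma MP^{c-1}$ onto $MP^{c+1}/\sigma MP^c$. Hence $\dim MP^c\leq\dim M+ch$ for all $c$. So the image of $T_hP^c$ in $T/I_\Y$ has dimension at most $\dim M+ch$. For $c=i-h$, the same bound holds for its image in $T/I_C$, because $(I_\Y)_i\subset I_C$.

On the other hand, $\sigma$ is not a zero divisor in $T/I_C$. In that ring, restriction to $\Gamma$ shows that for every $a\geq 1$
\[
\dim T_hP^a-\dim T_hP^{a-1}\geq HF(\Gamma,h)\geq\min\{\deg C,h+1\}.
\]
Therefore
\[
(i-h)\min\{\deg C,h+1\}\leq f(m+h^2e)+(i-h)h .
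\]
Since $n$ is large, $i-h>f(m+h^2e)$. We conclude that $\deg C\leq h$, as required.
\end{proof}

\section{Tensors for which no linear bound holds}\label{examples}

We first record the upper bounds. The value of the border rank is well known. The bound for the rank uses the sign changes of Glynn's formula \cite{Gl}, together with interpolation.

\begin{prop}\label{upper}
For $d\geq2$, the border rank and the border Waring rank of $W_d^{\boxtimes k}$ are both equal to $2^k$. Moreover
\[
\R(W_d^{\boxtimes k})\leq\rk(W_d^{\boxtimes k})\leq(k+1)2^{k-2}d+2^{k-1}.
\]
\end{prop}

\begin{proof}
The polynomials $\prod_{i\in S}(x_i-x_1)$ and $x_1\prod_{i\in S}(x_i-x_1)$, for $S\subset\{2,\ldots,k\}$, map to a basis of $A_k$. We use them to lift $A_k$ linearly to $\C[x_1,\ldots,x_k]$. Then $F_{A_k,d}(a_1,\ldots,a_d)$ is the coefficient of $x_1\cdots x_k$ in the polynomial $G=a_1\cdots a_d$.

This coefficient is the limit, for $\epsilon\to0$, of the finite difference
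\[
\epsilon^{-k}\sum_{u\in\{0,1\}^k}(-1)^{k-|u|}G(\epsilon u).
\]
So both border ranks are at most $2^k$. They are at least $2^k$ because $a\mapsto F_{A_k,d}(a,\cdot,\ldots,\cdot)$ is injective.

For $E\subset\{2,\ldots,k\}$, let $G_E(z)$ be obtained from $G$ by setting $x_i=-z$ for $i\in E$ and $x_i=z$ otherwise. A check on monomials shows that the coefficient of $x_1\cdots x_k$ in $G$ equals the coefficient of $z^k$ in $2^{1-k}\sum_E(-1)^{|E|}G_E(z)$. The substitution kills the basis elements with $S\not\subset E$, so $\deg G_E\leq d(|E|+1)$. By interpolation, the coefficient of $z^k$ in $G_E$ is a fixed linear combination of $d(|E|+1)+1$ values of $G$. Finally, $\sum_E(|E|+1)=(k+1)2^{k-2}$.
\end{proof}

\begin{thm}\label{main}
Let $k\geq5$.

(i) We have
\[
\frac{\sqrt{k-2}-2}{16}\leq\liminf_{d\to\infty}\frac{\R(W_d^{\boxtimes k})}{d\,2^k}\leq\limsup_{d\to\infty}\frac{\R(W_d^{\boxtimes k})}{d\,2^k}\leq\frac{k+1}4 .
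\]

(ii) For every $d\geq\sqrt k\,2^k$ we have
\[
\rk(W_d^{\boxtimes k})\geq\frac{\sqrt k-2}8\,d\,2^k .
\]
\end{thm}

\begin{proof}
(i) The algebra $A_k/(0:\m^2)$ surjects onto $A_k/(0:x_{k-1}x_k)\simeq A_{k-2}$. By Theorems \ref{rankthm} and \ref{curvethm},
\[
\liminf_{d\to\infty}\frac{\R(W_d^{\boxtimes k})}d\geq\gamma(A_{k-2})\geq(\sqrt{k-2}-2)2^{k-4}.
\]
The upper bound follows from Proposition \ref{upper}.

(ii) Put $T=\Sym A_k$, and let $\pi:T\to A_k$ and $Z$ be defined by the identity map of $A_k$. Let $\Y\subset\Proj T$ be the set of points $[\ell_x]$ of a shortest Waring decomposition. If $G\in T_{d-1}$ vanishes on $\Y$, then $\lambda(\pi(G)a)=\sum_xG(\ell_x)\ell_x(a)=0$ for all $a\in A_k$. Hence $(I_\Y)_{d-1}\subset I_Z$.

Let $c=\lceil(\sqrt k-2)2^{k-2}\rceil\geq2$. By Theorem \ref{curvethm}, no reduced curve of degree at most $c-1$ contains $Z$. Lemma \ref{flat} then gives $\Delta(\Y,i)\geq c$ for $c-1\leq i\leq d-c$. Since $d\geq4(c-1)$, we obtain $|\Y|\geq c(d-2c+2)\geq cd/2$.
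\end{proof}

\begin{cor}
For every constant $c$ there is an integer $r$ such that, for all sufficiently large $d$, some symmetric tensor $F$ of order $d$ has border rank and border Waring rank equal to $r$, while
\[
\rk(F)\geq\R(F)>c\,d\,r .
\]
\end{cor}

\begin{proof}
Take $r=2^k$ and $F=W_d^{\boxtimes k}$, where $\sqrt{k-2}>16c+2$ and $k\geq5$.
\end{proof}

\begin{rem}
We do not determine the order of growth in Theorem \ref{main}(i), which lies between $\sqrt k$ and $k$. Lemma \ref{local} gives a singularity with $\delta$ of order $k2^k$, and the square root appears when we pass from $\delta$ to the degree. It would be interesting to know whether $\gamma(A_k)$ has order $k2^k$.
\end{rem}

\begin{rem}
Because of Ramsey's theorem and the diagonal argument, we have no explicit value of $d$ from which the lower bound for tensor rank applies. Our results do not decide whether the ratio of rank to border rank is bounded for a fixed order, such as $d=3$. Nor do they decide whether the Waring rank is bounded by a polynomial in $d$ and $r$, as conjectured by Forbes (see \cite{DGIJL}).
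\end{rem}

\end{document}
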